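# A short proof that units of length at most three in the fours group algebra are trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven and Pappas proved that, over any field, the group algebra of Passman's fours group has no non-trivial unit of length at most 3. We give a short, self-contained proof that uses only comparison of coefficients and unique factorization of Laurent polynomials. The same proof applies to every torsion-free extension of a finitely generated abelian group by the infinite dihedral group.

## 1. Introduction

Let $K$ be a field, and let
$$\Gamma=\langle x,y\mid y^{-1}x^2y=x^{-2},\ x^{-1}y^2x=y^{-2}\rangle$$
be the fours group, also called the Promislow or Hantzsche–Wendt group. Put $a=x^2$ and $b=y^2$. The presentation exhibits $\Gamma$ as the amalgam of the Klein bottle groups
$$X=\langle x,b\mid x^{-1}bx=b^{-1}\rangle,\qquad Y=\langle y,a\mid y^{-1}ay=a^{-1}\rangle$$
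over their common index-two subgroup $N=\langle a,b\rangle\cong\mathbb Z^2$. Thus $N$ is normal, $\Gamma/N\cong C_2*C_2$, and the alternating words $1,x,y,xy,yx,xyx,\dots$ form a transversal for $N$.

Every element of $K\Gamma$ is therefore uniquely a sum $\sum_w\alpha_ww$ over alternating words, with $\alpha_w\in KN$. We say that $w$ *occurs* if $\alpha_w\ne0$. The *length* of a non-zero element is the greatest length of a word occurring in it. Units are two-sided, and a unit is *trivial* if it has the form $\lambda g$ with $\lambda\in K^\times$ and $g\in\Gamma$.

**Theorem 1 (Craven–Pappas [3, 4]).** *For every field $K$, every unit of $K\Gamma$ of length at most $3$ is trivial.*

### Previous work

The proof in [3] first establishes a splitting theorem, which factors a unit into terms of length one after inverting the non-zero elements of $KN$. This uses the theorem that $K\Gamma$ has no zero divisors. It then shows that a unit and its inverse have equal length, and settles lengths 1 and 2. For length 3 it analyses the primes dividing the denominator of the splitting, takes determinants in a $4\times4$ matrix representation, and solves a norm equation by specialization.

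The expanded journal version is [4]. I know of no proof other than that of Craven and Pappas, and recent papers that use the theorem [11, 12] quote it from them.

The bound 3 cannot be raised: Gardam's non-trivial unit of $\mathbb F_2\Gamma$ has a conjugate of length 4 [5]. Non-trivial units were later found in every positive characteristic by Murray [9], over $\mathbb C$ by Gardam [6], and over $\mathbb Z$ by O'Neill and Astra (see Bartholdi–Mikhailov [1]).

### What is new

The contribution of this note is a simpler proof of Theorem 1. Suppose that $\sigma$ is a non-trivial unit of length at most 3. After possibly exchanging $x$ and $y$, two coefficients of the equation $\sigma\sigma^{-1}=1$ give an identity
$$\sigma B=A\omega,\qquad A,B\in KX,\quad \omega\in KY,$$
in which the two $KN$-coordinates of $B$ are coprime. A short cancellation argument (Lemma 4) shows that $\omega$ is a unit of $KY$. Hence $\omega$ is trivial, and the triviality of $\sigma$ follows at once.

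The proof treats all lengths up to 3 together. It needs no splitting theorem, localization, determinants or norm equation. It does not use any bound on the length of $\sigma^{-1}$, or the fact that $K\Gamma$ is a domain. It also applies to a larger class of groups (Theorem 6).

Comparing longest terms in an amalgam goes back to Cohn [2] and Lewin [8], and is also the starting point of [3]. The identity above is a denominator-free counterpart of the splitting in [3], and Lemma 4 replaces the analysis that follows the splitting there.

## 2. Three elementary lemmas

Put
$$R=KN=K[a^{\pm1},b^{\pm1}],\qquad S=KX=R\oplus xR,\qquad T=KY=R\oplus Ry .$$
The ring $R$ is a commutative unique factorization domain, and $gR=Rg$ for all $g\in\Gamma$.

The first two lemmas are standard; the first is a case of Higman's theorem [7].

**Lemma 2.** *The rings $S$ and $T$ are domains. An element of $S$ or $T$ that has a left or right inverse in $K\Gamma$ is a trivial unit.*

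*Proof.* By symmetry it suffices to treat $S=\bigoplus_{i\in\mathbb Z}K[b^{\pm1}]x^i$. When non-zero elements are multiplied, their highest exponents of $x$ add, and so do their lowest. So $S$ is a domain.

If $\alpha\in S$ has a one-sided inverse in $K\Gamma$, then the part of that inverse supported on $X$ is a one-sided inverse in $S$. Comparing highest and lowest exponents gives $\alpha=fx^i$, where $f$ is a unit of $K[b^{\pm1}]$, that is, a monomial. ∎

Call $A=A_0+xA_1\in S$ *primitive* if $A_0,A_1\in R$ have greatest common divisor 1. Every non-zero element of $S$ has the form $Ad$, with $A$ primitive and $0\neq d\in R$.

**Lemma 3.** *Let $A\in S$ be primitive, $t\in S$ and $0\ne d\in R$. If $td\in AR$, then $t\in AR$.*

*Proof.* If $td=Ae$, then $d$ divides $A_0e$ and $A_1e$. Hence $d$ divides $e$, and $t=A(e/d)$. ∎

The third lemma is the key step.

**Lemma 4.** *Let $\xi\in K\Gamma$ and $\omega\in T$. If $\xi\omega$ is a primitive element of $S$, then $\omega$ is a trivial unit.*

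*Proof.* Write $\xi\omega=B_0+xB_1$ with $B_0,B_1\in R$ coprime. Let $\xi_0$ and $x\xi_1$ be the parts of $\xi$ supported on $Y$ and $xY$, so that $\xi_0,\xi_1\in T$. Right multiplication by $\omega$ preserves the span of each coset $gY$, so
$$\xi_0\omega=B_0,\qquad \xi_1\omega=B_1 .$$
Since $R$ is commutative, $(B_1\xi_0-B_0\xi_1)\omega=0$. As $T$ is a domain and $\omega\neq0$, we get
$$B_1\xi_0=B_0\xi_1 .$$
Choose $i$ with $B_i\neq0$. By coprimality, $B_i$ divides both coordinates of $\xi_i$ in $T=R\oplus Ry$, say $\xi_i=B_i\eta$ with $\eta\in T$. Then $B_i\eta\omega=B_i$, so $\eta\omega=1$. Now apply Lemma 2. ∎

## 3. Proof of Theorem 1

Suppose that $\sigma$ is a non-trivial unit of length at most 3, with inverse $\tau$. By Lemma 2, neither $\sigma$ nor $\tau$ lies in $S$.

**Step 1: the shape of $\sigma$.** Let $w$ be a longest word occurring in $\tau$. Exchanging the roles of $x$ and $y$ if necessary, we may assume that $w$ begins with $x$. In the expansion of $\sigma\tau$, the word $yxyw$ can arise only from $yxy$ in $\sigma$ and $w$ in $\tau$. Since $R$ is a domain and $\sigma\tau=1$, the word $yxy$ does not occur in $\sigma$.

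The remaining words of length at most 3 are $1,x,y,xy,yx,xyx$. Hence
$$\sigma=u+py+qyx,\qquad u,p,q\in S,\quad (p,q)\neq(0,0).$$

**Step 2: two coefficients of $\sigma\tau$.** The words
$$w_0=1,\quad w_1=y,\quad w_2=yx,\quad w_3=yxy,\quad\dots$$
form a basis of $K\Gamma$ as a left $S$-module. Write $\tau=\sum_{k=0}^nt_kw_k$ with $t_k\in S$ and $t_n\ne0$. Since $\tau\notin S$, we have $n\ge1$.

Both $yt_k$ and $yxt_k$ lie in $yS=Ry\oplus Ryx$. So
$$(py+qyx)\,t_k=e_k\,y+f_k\,yx\qquad\text{with } e_k,f_k\in pR+qR .$$
As $yxw_k=w_{k+2}$, this gives
$$1=\sigma\tau=\sum_{k=0}^n\bigl(ut_k\,w_k+e_k\,yw_k+f_k\,w_{k+2}\bigr).$$
Here $yw_0=w_1$, while for $k\geq1$ we have $yw_k\in Sw_j$ for some $j<k$.

The coefficient of $w_{n+2}$ in this sum is therefore $f_n$. The coefficient of $w_n$ is $ut_n+f_{n-2}$ if $n\ge2$, and $ut_1+e_0$ if $n=1$. Both coefficients vanish, so
$$f_n=0,\qquad ut_n\in pR+qR. \tag{1}$$

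**Step 3: the identity $\sigma B=A\omega$.** For $t\in S$, let $\delta(t)\in R$ be the coefficient of $yx$ in $yt\in Ry\oplus Ryx$. Thus $\delta(t)=0$ exactly when $t\in R$. The first equation in (1) reads
$$p\,\delta(t_n)+q\,\delta(xt_n)=0 .$$
This is a non-trivial linear relation, because $t_n$ and $xt_n$ cannot both lie in $R$. So one of $p,q$ is non-zero and has a non-zero right $R$-multiple of the other (or the other is zero) among its own right $R$-multiples. Write that one as a primitive element $A$ times an element of $R$. Then $p,q\in AR$ by Lemma 3. Since $Ry+Ryx=yS$, we obtain
$$\sigma=u+AyC,\qquad 0\neq C\in S .$$

In this notation $f_n=A\,\delta(Ct_n)$, so (1) gives $Ct_n\in R$ and $ut_n\in AR$. Write $t_n=Bd$ with $B$ primitive and $0\ne d\in R$. Lemma 3, applied to the primitive elements $1$ and $A$, gives $CB\in R$ and $uB=Ar$ for some $r\in R$. Therefore
$$\sigma B=A\omega,\qquad\text{where } \omega=r+y\,CB\in T. \tag{2}$$

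**Step 4: conclusion.** Multiplying (2) on the left by $\tau$ gives $(\tau A)\,\omega=B$. By Lemma 4, $\omega$ is a trivial unit.

The summands $r$ and $yCB$ of $\omega$ are supported on different cosets of $N$, and $CB\neq0$ because $S$ is a domain. Hence $r=0$. Then $uB=0$, so $u=0$ and
$$\sigma=AyC .$$
Now $A$ has the right inverse $yC\tau$, and $C$ has the left inverse $\tau Ay$. By Lemma 2 both are trivial units. So $\sigma$ is trivial, a contradiction. ∎

## 4. Consequences

### The Promislow set

For completeness we deduce the main application in [3], using the same automorphism as Craven and Pappas. Put $c=(xy)^2$. In the notation of [3], Promislow's 14-element set [10] is
$$\mathcal P=\{1,a^{-1},a^{-1}b,b,a^{-1}c^{-1},c\}\,x\ \cup\ \{1,a,b^{-1},b^{-1}c,c,ab^{-1}c\}\,y\ \cup\ \{c,c^{-1}\}.$$

**Corollary 5 (Craven–Pappas).** *For every field $K$, no non-trivial unit of $K\Gamma$ has support contained in $\mathcal P$.*

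*Proof.* Conjugation by $xy$ inverts every element of $N$. So every element of the coset $Nxy$ inverts $b$ and has square $c$. In particular
$$c=(x^{-1}y^{-1})^2=yc^{-1}y^{-1},$$
so $y$ inverts $c$. The pairs $(xy,y)$ and $(xy^{-1},y)$ therefore satisfy the defining relations of $\Gamma$, and the two resulting endomorphisms are mutually inverse. Thus $\theta\colon x\mapsto xy,\ y\mapsto y$ is an automorphism.

We have $\theta(a)=c$, $\theta(b)=b$ and $\theta(c)=(xb)^2=a$. Modulo $N$, every element of $\theta(\mathcal P)$ is therefore one of
$$xy,\qquad c^{-1}xy\equiv yx,\qquad y,\qquad cy\equiv xyx,\qquad 1 .$$
If $\sigma$ is a unit supported in $\mathcal P$, then $\theta(\sigma)$ is a unit of length at most 3. It is trivial by Theorem 1, and hence so is $\sigma$. ∎

### Other groups

The specific action of $x$ and $y$ on $N$ entered the proof of Theorem 1 only through Lemma 2. This gives the following extension.

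**Theorem 6.** *Let $G$ be a torsion-free group with a finitely generated abelian normal subgroup $N$, and let $x,y\in G$ satisfy $G/N=\langle xN\rangle*\langle yN\rangle\cong C_2*C_2$. Define length by alternating words in $x$ and $y$. Then, for every field $K$, every unit of $KG$ of length at most $3$ is trivial.*

*Proof.* The ring $R=KN$ is again a Laurent polynomial ring. It suffices to prove Lemma 2 for $X=\langle N,x\rangle$ and $Y=\langle N,y\rangle$, since Lemmas 3 and 4 and Section 3 then apply word for word.

The transfer homomorphism $X\to N$ sends each $g\in X\setminus N$ to $g^2\neq1$. Its kernel and image are therefore both subgroups of $N$, and so are free abelian of finite rank. Hence $X$ has a finite subnormal series with infinite cyclic factors, and $KX$ is an iterated skew Laurent polynomial ring over $K$. The argument with highest and lowest exponents in Lemma 2 now applies, one variable at a time. The same holds for $Y$. ∎

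Theorem 6 covers every amalgam of two Klein bottle groups over their index-two subgroups $\mathbb Z^2$, including the amalgams that are not virtually abelian.

## References

1. L. Bartholdi and R. Mikhailov, *Twisted-unitary units in the integral group ring of the Promislow group*, arXiv:2612.05945.
2. P. M. Cohn, *On the free product of associative rings. III*, J. Algebra 8 (1968), 376–383.
3. D. A. Craven and P. Pappas, *On the unit conjecture for supersoluble group rings, I*, arXiv:1010.1144.
4. D. A. Craven and P. Pappas, *On the unit conjecture for supersoluble group algebras*, J. Algebra 394 (2013), 310–356.
5. G. Gardam, *A counterexample to the unit conjecture for group rings*, Ann. of Math. (2) 194 (2021), 967–979.
6. G. Gardam, *Non-trivial units of complex group rings*, arXiv:2312.05240.
7. G. Higman, *The units of group-rings*, Proc. London Math. Soc. (2) 46 (1940), 231–248.
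8. J. Lewin, *A note on zero divisors in group-rings*, Proc. Amer. Math. Soc. 31 (1972), 357–359.
9. A. G. Murray, *More counterexamples to the unit conjecture for group rings*, arXiv:2106.02147.
10. S. D. Promislow, *A simple example of a torsion-free, non unique product group*, Bull. London Math. Soc. 20 (1988), 302–304.
11. M. Tabei, *Higman in balls: the mod-2 dichotomy for integral units of the Promislow group*, arXiv:2608.02982.
12. M. Tabei, *Localizing the Gardam unit: the support geometry of units in $\mathbb F_2[P]$ and its non-unique-product relatives*, arXiv:2609.17559.
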